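\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\diam{{\rm diam}}

\begin{document}

\title{Almost positive curvature and complex cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Grove's finiteness question for rational homotopy types in the negative for manifolds whose sectional curvature is positive on an open dense set. The examples are infinitely many simply connected $23$-dimensional biquotients of $SU(6)$. They satisfy uniform curvature and diameter bounds, and no two of them have isomorphic complex cohomology rings.
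\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether nonnegative sectional curvature, strengthened to positivity on an open dense set, leaves room for infinitely many rational homotopy types in one dimension. Theorem \ref{main} shows that it does, and that complex cohomology already detects them. All manifolds are closed, curvature means sectional curvature, and isomorphisms of cohomology rings are isomorphisms of graded algebras.

We first review the curvature conditions and the finiteness question.

A nonnegatively curved manifold has \emph{quasi-positive curvature} if all planes at some point are positively curved. It has \emph{almost positive curvature} if such points are dense. Examples are due to Petersen and Wilhelm \cite{PW99}, Wilking \cite{Wi02}, Tapp \cite{Ta03}, Kerin \cite{Ke11,Ke12} and DeVito and Sherman \cite{DS21}, among others. Several of these constructions give infinitely many homotopy types in a fixed dimension, as do the positively curved spaces of Aloff and Wallach, Eschenburg and Bazaikin \cite{AW75,Es82,Ba96}. These families consist of circle quotients and are rationally very uniform. For instance, every Bazaikin space has the rational cohomology of $\C P^2\times S^9$.

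Recently positive curvature has been obtained on $S^2\times S^2$ by Brendle and Hung \cite{BH26}, on $S^2\times S^3$ by Guo, Fang and Lu \cite{GFL26}, and on infinitely many circle bundles over $S^2\times S^2$ by Ottenburger \cite{Ot26}. The latter are all covered by $S^2\times S^3$. To our knowledge, the simply connected quasi-positively curved manifolds in the literature represent finitely many rational homotopy types in each dimension.

Gromov \cite{Gr81} bounded the Betti numbers of a manifold in terms of its dimension, a lower curvature bound and an upper diameter bound. Grove \cite{Gr93} asked whether, for simply connected manifolds, the same data allow only finitely many rational homotopy types. Fang and Rong \cite{FR01} gave the first counterexamples. Totaro \cite{To03} found nonnegatively curved ones in dimension $6$, and in dimension $9$ with an upper curvature bound as well. Nonnegatively curved families with distinct complex cohomology rings were constructed by Herrmann \cite{He14}, who used homogeneous spaces of dimension $13$, and by Dessai \cite{De15}, who used projective bundles of dimension $8$ and $10$.

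These results do not address Grove's question for quasi-positive or almost positive curvature. We settle both cases.

\begin{theorem}\label{main}
There are a constant $D$ and infinitely many simply connected Riemannian manifolds of dimension $23$ which have almost positive curvature, satisfy
$$0\leq \sec\leq 1,\qquad \diam\leq D,$$
and have pairwise non-isomorphic complex cohomology rings.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The manifolds have second Betti number $2$. On each of them the points with a plane of curvature zero form a set of measure zero.
\item We make no claim about metrics of strictly positive curvature, nor that the dimension $23$ is the smallest possible.
\end{enumerate}
\end{remarks}

The topological idea is taken from \cite{De15}, Section 5. There the projective bundle of a sum of line bundles is viewed as a quotient by a two-torus. The relations in its cohomology ring are binary forms of different degrees, and the linear factors of the lowest one yield invariants over $\C$. We start from such a bundle over the positively curved Berger space $B^{13}$ and then tilt the torus. The tilting makes the cohomology ring vary, and it is also needed to remove the last flat planes.

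The metric is an iterated Cheeger deformation \cite{Ch73}, applied on both sides of the group as in Wilking's work \cite{Wi02}. We do not determine its flat planes. Instead we count dimensions, letting the point and the torus vary together. Nested deformations and dimension estimates are also used by Gao and Liu \cite{GL26}, for finite quotients of Wallach spaces.

Section \ref{geometry} defines the manifolds $M_\tau$ and their metrics, and states the main technical result, Theorem \ref{technical}. Section \ref{cohomology} treats their cohomology and deduces Theorem \ref{main}. Section \ref{count} proves Theorem \ref{technical}.

\section{Geometric properties of the manifolds $M_\tau$}\label{geometry}

Let $V=\C^6$ with its Hermitian product and standard basis $\epsilon_1,\dots,\epsilon_6$. Fix a real skew-symmetric orthogonal matrix $\Omega$ and put $Jv=\Omega\bar v$. We call $J$-invariant complex subspaces \emph{quaternionic} and write $\H v$ for the span of $v$ and $Jv$. Let $Sp(3)\subset SU(6)$ be the group of elements commuting with $J$. Fix a unit vector $e$, put $E=\H e$, and let $Sp(2)\subset Sp(3)$ be the stabilizer of $e$.

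Our manifolds are quotients of the simply connected $25$-manifold $N=SU(6)/Sp(2)$. The map $g\mapsto (\omega,v)=(g\Omega g^t,ge)$ identifies $N$ with $Q\times S^{11}$. Here $Q=SU(6)/Sp(3)$ is realized as a space of invertible skew-symmetric matrices.

Let $\cT\cong\R^{12}$ be the space of tuples $\tau=(\lambda_1,\dots,\lambda_6;\rho)$ of real linear forms in $x,y$ with $\sum\lambda_j=0$. Each $\tau$ defines an action of $\R^2$ on $N$ by
$$g\mapsto \mathrm{diag}(\exp 2\pi i\lambda_j)\cdot g\cdot r^{-1},$$
where $r\in Sp(3)$ multiplies $e$ by $\exp 2\pi i\rho$ and fixes $E^\perp$ pointwise. The entry $\omega_{ab}$ then has weight $\lambda_a+\lambda_b$, and $v_k$ has weight $\lambda_k-\rho$. We call $\tau$ \emph{integral} if $2\rho$ and all $\lambda_k-\rho$ have integer coefficients. The integral parameters form a lattice in $\cT$, and for them the action descends to $T^2=\R^2/\Z^2$.

A \emph{triple} of $\tau$ is a triple of forms
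$$(\lambda_a+\lambda_b,\ \lambda_c+\lambda_d,\ \lambda_k-\rho)$$
with $a,b,c,d$ distinct and $k$ arbitrary. We call $\tau$ \emph{regular} if every triple spans $\R x+\R y$, and \emph{free} if $\tau$ is integral and every triple generates $\Z x+\Z y$. At any point of $N$ the Pfaffian of $\omega$ and the vector $v$ are non-zero. So the weights of the non-zero coordinates include a triple. Hence regular parameters give locally free actions of $\R^2$, and free parameters give free actions of $T^2$. For free $\tau$ we obtain a simply connected $23$-manifold
$$M_\tau=N/T^2 .$$

An example is the parameter $\tau_0$ given by
$$\lambda_1=\dots=\lambda_5=y/2,\qquad \lambda_6=-5y/2,\qquad \rho=y/2-x.$$
It is free, since each triple contains $y$ and one of $x$, $x-3y$. The first circle acts by the Hopf action on $S^{11}$. The second acts freely on $Q=SU(5)/Sp(2)$, with quotient the Berger space \cite{Be61}. Thus $M_{\tau_0}$ is the projective bundle of a sum of six line bundles over $B^{13}$.

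\begin{lemma}\label{dense}
Let $C\subset\cT$ be an open convex cone containing $\tau_0$. The free parameters in $C$ are Zariski dense in $\cT\otimes\C$.
\end{lemma}

\begin{proof}
Let $\Delta\subset \cT\otimes\C$ be the set where some triple has rank at most one. The three forms in a triple can be prescribed independently, so $\Delta$ is a cone of complex codimension two. Hence the Zariski closure $\Delta'$ of $\Delta+\C\tau_0$ is a proper subvariety.

Let $\delta\in C\setminus\Delta'$ be integral. The complex line $\tau_0+s\delta$ misses $\Delta$. For each triple, the three $2\times2$ minors along this line are polynomials in $\Z[s]$ with no common complex zero. So the ideal they generate contains a positive integer. Let $d$ be the product of these integers over all triples, and let $s$ be a positive multiple of $d$. A prime dividing the three minors of a triple at $s$ divides $d$. It then divides the minors at $s=0$, which is impossible. Hence $\tau_0+s\delta$ is free, and it lies in $C$.

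The Zariski closure of the free parameters in $C$ therefore contains the whole line, and in particular $\tau_0+\delta$. These points are Zariski dense.
\end{proof}

We now define the metric. For $j=1,\dots,4$ let $K_j=S(U(1)^j\times U(6-j))$. Equip
$$\widehat G=K_4\times K_3\times K_2\times K_1\times SU(6)\times Sp(3)$$
with the bi-invariant metric given by $-\mathrm{tr}(XY)$ on every factor. The fibers of the multiplication map $\widehat G\to SU(6)$ are the orbits of the free isometric action
$$(k_4,k_3,k_2,k_1,g,h)\mapsto(k_4a_4^{-1},a_4k_3a_3^{-1},a_3k_2a_2^{-1},a_2k_1a_1^{-1},a_1gb^{-1},bh),$$
where $a_j\in K_j$ and $b\in Sp(3)$. The induced metric on $SU(6)$ is left $K_4$-invariant and right $Sp(3)$-invariant. This gives Riemannian submersions
$$\widehat G\to SU(6)\to N\to M_\tau .$$

\begin{proposition}\label{bounds}
Every $M_\tau$ has nonnegative curvature. There is an open convex cone $C\ni\tau_0$ such that the curvature and the diameter of $M_\tau$ are bounded above uniformly for all free $\tau\in C$.
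\end{proposition}

\begin{proof}
The first claim follows from O'Neill's formula \cite{ON66}, and $\diam\, M_\tau\leq\diam\, N$. For the upper curvature bound we use an argument of Eschenburg, as in \cite{To03}, Section 2. Let $B$ be a closed ball around $\tau_0$ consisting of regular parameters, and let $C$ be the cone over its interior. O'Neill's expression for the curvature of the quotient is defined for every regular $\tau$ and every plane in $TN$ orthogonal to the orbits. It is continuous, and it does not change when $\tau$ is rescaled. The set of such pairs with $\tau\in B$ is compact.
\end{proof}

Next we translate the existence of a flat plane into linear algebra. Let $\cH$ be the space of Hermitian operators on $V$ modulo real scalars. We identify it with $\mathfrak{su}(6)$ by multiplying traceless representatives by $i$. For $Z\in\cH$ put $Z^\pm=\frac12(Z\pm JZJ^{-1})$. Then $Z^+$ commutes with $J$, and $Z^-$ corresponds to the component in $\mathfrak{sp}(3)$. We write $Z_W$ for the \emph{compression} of $Z$ to a subspace $W$, that is, restriction to $W$ followed by orthogonal projection to $W$.

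A two-dimensional subspace $\cP\subset\cH$ is \emph{admissible} if
\begin{itemize}
\item its elements commute,
\item $(Z^-)_{E^\perp}=0$ for all $Z\in\cP$, and
\item it contains a non-zero element $Y$ with $Y=Y^+$.
\end{itemize}
Let $\cF$ be the manifold of complete flags in $V$. We represent a flag by an orthonormal basis $u=(u_1,\dots,u_6)$ and put $W_j=\langle u_1,\dots,u_j\rangle^\perp$. For $\cP$, $u$ and $\tau$ consider the following conditions.
\begin{enumerate}
\item[(L)] For $j=1,\dots,4$ the compressions of the elements of $\cP$ to $W_j$ commute.
\item[(H)] For all $Z\in\cP$,
$$\sum_j\langle Zu_j,u_j\rangle\,\lambda_j=\big(\langle Ze,e\rangle-\langle ZJe,Je\rangle\big)\,\rho .$$
\end{enumerate}

\begin{proposition}\label{flat}
Suppose $M_\tau$ has a plane of curvature zero at the image of $g\in SU(6)$, and let $u_j=g^{-1}\epsilon_j$. Then some admissible plane satisfies {\rm (L)} and {\rm (H)}.
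\end{proposition}

\begin{proof}
At $(1,1,1,1,g,1)$ the horizontal vectors of $\widehat G\to SU(6)$ are
$$\widehat Z=\big((\mathrm{Ad}_g\,iZ)_{\mathfrak k_4},\dots,(\mathrm{Ad}_g\,iZ)_{\mathfrak k_1},\ g\cdot iZ,\ iZ^-\big),\qquad Z\in\cH .$$
Such a vector is horizontal for $\widehat G\to M_\tau$ exactly when $g\cdot iZ$ is orthogonal, in the bi-invariant metric, to the fiber of $SU(6)\to M_\tau$. For the directions of $Sp(2)$ this means $(Z^-)_{E^\perp}=0$. For the directions of $T^2$ it is the equation in (H).

By O'Neill's formula the given plane lifts to a plane of curvature zero in $\widehat G$, spanned by $\widehat X$ and $\widehat Y$, say. All components of $\widehat X$ and $\widehat Y$ therefore commute. This gives $[X,Y]=0$, condition (L), and $[X^-,Y^-]=0$.

It remains to show that $X^-$ and $Y^-$ are linearly dependent. With respect to $E\oplus E^\perp$, write $iX^-$ and $iY^-$ as quaternionic matrices
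$$\begin{pmatrix}p&-a^*\\a&0\end{pmatrix},\qquad\begin{pmatrix}q&-b^*\\b&0\end{pmatrix}.$$
The lower right block of the commutator gives $ab^*=ba^*$. So $a$ and $b$ are dependent over $\R$, and we may assume $b=0$. The other blocks give $aq=0$ and $[p,q]=0$. Hence either $q=0$, or $a=0$ and the imaginary quaternions $p,q$ are proportional.
\end{proof}

All sets in the dimension counts below are semialgebraic, and dimensions are real. We refer to \cite{BCR98} for their basic properties. The following is the technical core of the paper.

\begin{theorem}\label{technical}
The set of $(u,\tau)\in\cF\times\cT$ for which some admissible plane satisfies {\rm (L)} and {\rm (H)} has positive codimension.
\end{theorem}

Its proof occupies Section \ref{count}.

\begin{corollary}\label{generic}
There is a non-zero polynomial $\Phi$ on $\cT$ such that $M_\tau$ has almost positive curvature for every free $\tau$ with $\Phi(\tau)\neq0$.
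\end{corollary}

\begin{proof}
Consider the parameters $\tau$ over which the set in Theorem \ref{technical} has a fiber of dimension $\dim\cF$. They form a semialgebraic set of positive codimension, which lies in a hypersurface $\Phi=0$. For all other $\tau$ the fiber is nowhere dense in $\cF$ and has measure zero. Now apply Proposition \ref{flat}.
\end{proof}

\section{Cohomological properties of the manifolds $M_\tau$}\label{cohomology}

In this section we extract a numerical invariant from the cohomology of $M_\tau$ and use it to prove Theorem \ref{main}. Put
$$f_3=\sum_j\lambda_j^3,\qquad f_5=\sum_j\lambda_j^5,$$
and give $x$ and $y$ degree two.

\begin{lemma}\label{ring}
If $\tau$ is free and $f_3,f_5$ are coprime, then $H^*(M_\tau;\C)$ is isomorphic to $\C[x,y]/(f_3,f_5)$ in degrees at most $10$.
\end{lemma}

\begin{proof}
Up to homotopy, $M_\tau$ is an $S^{11}$-bundle over the Borel construction $Q_{T^2}$. So the two spaces have the same cohomology in degrees at most $10$.

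Passing to a finite cover of $T^2$ does not change the complex cohomology of $Q_{T^2}$. We may therefore assume that the $\lambda_j$ define a homomorphism $T^2\to SU(6)$. Then $Q_{T^2}\to BT^2$ is pulled back from $BSp(3)\to BSU(6)$. The cohomology of $Q$ is an exterior algebra on classes of degree $5$ and $9$, which transgress to $c_3$ and $c_5$ \cite{Bo53}. These Chern classes pull back to the elementary symmetric functions $\sigma_3$ and $\sigma_5$ of the $\lambda_j$. Since $\sigma_1=0$, Newton's identities give $f_3=3\sigma_3$ and $f_5=5\sigma_5-5\sigma_2\sigma_3$. Coprime forms are a regular sequence, so $H^*(Q_{T^2};\C)=\C[x,y]/(f_3,f_5)$.
\end{proof}

Suppose $f_3$ vanishes on three distinct lines in $\C^2$. Choose vectors $p_1,p_2,p_3$ spanning these lines with $p_1+p_2+p_3=0$. They are unique up to order and a common factor. Put
$$I(\tau)=\frac{f_5(p_1)\,f_5(p_2)\,f_5(p_3)}{f_5(p_1)^3+f_5(p_2)^3+f_5(p_3)^3}$$
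whenever the denominator is non-zero. This expression is independent of the choices and symmetric in the roots of $f_3$. Hence it is a rational function on $\cT\otimes\C$. Where it is defined and non-zero, $f_3$ and $f_5$ are coprime.

\begin{lemma}\label{invariant}
The function $I$ is not constant. If $\tau,\tilde\tau$ are free, $I(\tau)$ and $I(\tilde\tau)$ are defined and non-zero, and $H^*(M_\tau;\C)\cong H^*(M_{\tilde\tau};\C)$, then $I(\tau)=I(\tilde\tau)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ring} an isomorphism is given in degree two by a linear substitution in $x,y$. This substitution maps $f_3$ to a non-zero multiple of $\tilde f_3$. It maps $f_5$ to $c\tilde f_5+q\tilde f_3$, with $c\neq0$ and $q$ a quadratic form. None of these operations changes $I$.

For the first claim we compute two values. If
$$(\lambda_j)=(x,\ y,\ -x-y,\ x,\ 2y,\ -x-2y),$$
then $f_3=-3xy(3x+5y)$. The form $f_5$ vanishes on both axes and $f_5(5,-3)=-1800$. So $I=0$.

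Next let $\zeta$ be a primitive third root of unity. Take for the $\lambda_j$ the forms $\zeta^kx+\zeta^{-k}y$ and $\zeta^kx$, for $k=1,2,3$. Then $f_3=3(2x^3+y^3)$ and $f_5=15xy(x^3+y^3)$. We can choose $p_k=(\zeta^k,\theta\zeta^{2k})$ with $\theta^3=-2$. Then $f_5(p_k)=-15\theta$ for all $k$, so $I=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the cone of Proposition \ref{bounds} and $\Phi$ the polynomial of Corollary \ref{generic}. Consider the free $\tau\in C$ at which $\Phi$ is non-zero and $I$ is defined and non-zero. By Lemma \ref{dense} they are Zariski dense, so the non-constant function $I$ takes infinitely many values on them. Choose one parameter for each value.

The corresponding manifolds $M_\tau$ have almost positive curvature. By Lemma \ref{invariant} their complex cohomology rings are pairwise non-isomorphic. Rescaling all metrics by one common factor turns the bounds of Proposition \ref{bounds} into those of the theorem.
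\end{proof}

\section{Proof of Theorem \ref{technical}}\label{count}

The strategy is as follows. We attach to an admissible plane a configuration of six points in an affine plane, and bound the codimension of conditions (L) and (H) in terms of this configuration. We then sort the admissible planes into five families. Apart from two special situations, which are treated directly, the codimension exceeds the dimension of the family.

Suppose the compressions of $\cP$ to a subspace $W$ commute. Using traceless representatives on $V$, their joint eigenvalues are points of the dual plane $\cP^*$. We call them the \emph{weights} of $W$ and always count them with multiplicity. They are collinear exactly when some non-zero $Z\in\cP$ has scalar compression to $W$. In particular, the weights of $V$ are not collinear. For an affine line $\ell\subset\cP^*$ let $W(\ell)$ be the sum of the weight spaces with weight on $\ell$. Only finitely many subspaces arise in this way.

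\begin{lemma}\label{step}
Let $z\in W$ be a unit vector and $W'=W\cap z^\perp$. If the compressions of $\cP$ to $W$ and to $W'$ commute, then $z\in W(\ell)$ for some line $\ell$.
\end{lemma}

\begin{proof}
Let $X,Y$ be a basis of $\cP$, and let $a,b$ be the components of $X_Wz$, $Y_Wz$ in $W'$. The compression of $[X_W,Y_W]$ to $W'$ is $[X_{W'},Y_{W'}]+ab^*-ba^*$. Hence $ab^*=ba^*$, so $a$ and $b$ are dependent over $\R$. Thus $z$ is an eigenvector of $Z_W$ for some non-zero $Z\in\cP$, and the eigenspaces of $Z_W$ have the form $W(\ell)$.
\end{proof}

In passing from $W$ to $W'$, the weights off $\ell$ are unchanged and the remaining ones stay on $\ell$. If $z$ has non-zero components in exactly two weight spaces, then one copy of each of these two weights is removed, and one point strictly between them is added. If $\ell$ contains $k$ weights, the condition $z\in W(\ell)$ has codimension $2(\dim W-k)$.

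By the \emph{diagonal} of $Z$ we mean the numbers $\langle Zu_j,u_j\rangle$. If the diagonal is not constant, the equation for $Z$ in (H) imposes two independent linear conditions on $\tau$. We use this repeatedly.

\begin{lemma}\label{horizontal}
Fix $Z\in\cH$ and $u_1,\dots,u_j$ with $j\leq3$ such that $Z_{W_j}$ is not scalar. Then the equation for $Z$ in {\rm (H)} has codimension at least $2$ in the space of all $(u_{j+1},\dots,u_6,\tau)$.
\end{lemma}

\begin{proof}
It suffices to show that the flags on which $Z$ has constant diagonal have codimension at least $2$. Normalize $Z_{W_j}$ to be traceless. A constant diagonal then vanishes. The equation $\langle Zu_{j+1},u_{j+1}\rangle=0$ has positive codimension. So does the equation for $u_{j+2}$, unless $Z_{W_{j+1}}=0$. In that case $Z_{W_j}=u_{j+1}w^*+wu_{j+1}^*$ for some $w$. Then $u_{j+1}$ lies in the image of $Z_{W_j}$, which has complex dimension at most two. Since $\dim W_j\geq3$, this has codimension at least $2$.
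\end{proof}

\begin{lemma}\label{codim}
Fix $\cP$ and $u_1,\dots,u_j$ with $1\leq j\leq3$. Put $W=W_j$ and $n=6-j$. Suppose the compressions of $\cP$ to $W$ commute and the weights of $W$ are not collinear. Let $c$ be the codimension of the set of $(u_{j+1},\dots,u_6,\tau)$ satisfying {\rm (L)} and {\rm (H)}.
\begin{enumerate}
\item[(a)] We have $c\geq2n-2$.
\item[(b)] If $n=5$ and no four weights are collinear, then $c\geq9$.
\item[(c)] If in addition no line through three weights separates the other two, then $c\geq10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=u_{j+1}$ and $W'=W_{j+1}$. By Lemma \ref{step}, $z$ lies in one of finitely many proper subspaces of $W$. This has codimension at least $2$.

(a) Let $n=3$. The point $Z\mapsto\langle Zz,z\rangle$ of $\cP^*$ lies on a side of the triangle of weights, so it is not the barycenter. Hence some $Z\in\cP$ has non-constant diagonal, and $c\geq2+2$.

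Let $n>3$. The vectors $z$ for which the weights of $W'$ are not collinear give codimension at least $2+(2n-4)$, by induction. For any other $z$ there are $0\neq Z\in\cP$, $t\in\R$ and $w\in W$ with
\begin{equation}\label{ranktwo}
Z_W-t=zw^*+wz^*\neq0 .
\end{equation}
The image of this operator contains $z$, is a sum of weight spaces, and has complex dimension at most two. So these $z$ have codimension at least $2n-4$.

Moreover, some element of $\cP$ has non-scalar compression to $W'$. Otherwise, take a non-zero element of $\cP$ whose compression to $W$ has $z$ as an eigenvector. Its eigenspaces would be $\C z$ and $W'$. These would be weight spaces, and $W$ would have only two distinct weights. Lemma \ref{horizontal} therefore adds $2$, which proves (a).

(b) and (c). Now $z$ has codimension at least $4$. If the weights of $W'$ are not collinear, (a) gives $4+6=10$. Otherwise (\ref{ranktwo}) holds. Since no four weights are collinear, $Z_W-t$ has rank two, with eigenvalues of opposite sign. So the line $\{Z=t\}$ contains three weights and separates the other two. This cannot happen in (c).

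In (b) the three weights are not all equal, since otherwise four weights would be collinear. So there are finitely many such lines. For each of them $z$ lies in the two-dimensional image of $Z_W-t$. The Hermitian form of $Z_W-t$ must also vanish on the orthogonal complement of $z$ in this image, which is one further real condition. With Lemma \ref{horizontal} we get $6+1+2=9$.
\end{proof}

We turn to the admissible planes. For a quaternionic line $L$ let $P_L$ be the orthogonal projection onto $L$. Two elementary facts will be used. A Hermitian operator on a quaternionic line is scalar if it commutes with $J$. It is zero or invertible, with eigenvalues $\pm a$, if it anticommutes with $J$.

\begin{lemma}\label{families}
Every admissible plane $\cP$ belongs to one of the following families.
\begin{enumerate}
\item A family of dimension $12$, in which there are three distinct weights, each of multiplicity two.
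\item A family of dimension at most $8$.
\item A family of dimension at most $12$, in which no five weights are collinear. The planes with four collinear weights form a subfamily of dimension at most $11$.
\item A family of dimension at most $15$, in which $P_L\in\cP$ for a quaternionic line $L\perp E$ that is a weight space. No weight of $S=L^\perp$ has multiplicity greater than two. The planes for which $S$ has a double weight form a subfamily of dimension at most $12$.
\item A family of dimension at most $15$, in which $P_L\in\cP$ for a quaternionic line $L$ and all six weights are distinct.
\end{enumerate}
In {\rm (4)} and {\rm (5)} the weights of $L$ and those of $S=L^\perp$ lie on two different parallel lines.
\end{lemma}

\begin{proof}
The last sentence follows by evaluating the weights on $P_L$.

Choose a basis $X,Y$ of $\cP$ with $Y=Y^+$, and put $A=X^-$. Both $X^+$ and $A$ commute with $Y$. Suppose $A\neq0$. Since $A_{E^\perp}=0$, the quaternionic subspace $A(E^\perp)$ is $0$ or $E$. In both cases the image of $A$ contains $E$ and has quaternionic dimension at most two.

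Suppose further that the image of $A$ is an orthogonal sum $L_1\oplus L_2$ of $A$-invariant quaternionic lines. The form of $A$ vanishes on the quaternionic line $(L_1\oplus L_2)\cap E^\perp$. This line therefore differs from $L_1$ and $L_2$, and projects isomorphically onto both. Hence
\begin{equation}\label{determined}
A_{L_1}\text{ determines }A_{L_2}.
\end{equation}

Call $\cP$ \emph{split} if $X$ and $Y$ preserve three mutually orthogonal quaternionic lines $L_1,L_2,L_3$. If $A=0$, then $\cP$ is split and is spanned by the $P_{L_a}$. These planes are parametrized by the quaternionic flag manifold and form family (1).

If $\cP$ is split and $A\neq0$, then $\cP$ lies in the three-dimensional space $\mathfrak c\subset\cH$ spanned by $A$ and the $P_{L_a}$. If $A$ has image $E$, we may take $L_1=E$. The choices of $L_2$, $\R A$ and $\cP\subset\mathfrak c$ give $4+2+2$ parameters. This is family (2).

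Otherwise we may assume that $A$ has image $L_1\oplus L_2$, so that $L_3\perp E$. By (\ref{determined}) the choices of $L_3$, $L_1$, $\R A$ and $\cP$ give $4+4+2+2$ parameters. The elements of $\mathfrak c$ have eigenvalues
$$t_1\pm sa_1,\quad t_2\pm sa_2,\quad t_3,\quad t_3,$$
with fixed $a_1,a_2\neq0$. No non-scalar element has a fivefold eigenvalue. Those with a fourfold eigenvalue lie on finitely many lines through the origin of $\mathfrak c$. For $\cP$ to contain one of these lines is a condition of codimension one. This is family (3).

Now let $\cP$ be non-split. Then $A\neq0$ and $Y$ has only two eigenvalues. So we may assume $Y=P_L$, and $X$ preserves $L$ and $S=L^\perp$.

\smallskip
\emph{The case $A_L=0$.} Here $X_L$ is scalar and $E\subset S$, so $L$ depends on $4$ parameters. Put $F=S\cap E^\perp$. The condition $A_{E^\perp}=0$ says that $X_F$ is scalar, which is three linear conditions on $X_S$. Up to scalars and scaling, $X_S$ thus depends on $15-3-1=11$ parameters. The total is $15$.

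If $X_S$ had a triple eigenvalue, we could assume $X_S=\xi\xi^*$. Then $X_F$ is a scalar of rank at most one, so $\xi\in E$ and $\cP$ is split. This is excluded.

If $X_S$ has a double eigenvalue, normalize it to be zero. Then $X_S$ is supported on a complex plane $U\subset S$. There are three possibilities.
\begin{itemize}
\item If $U$ projects onto $F$, then $U$ has $8$ parameters and determines $X_S$ up to scaling.
\item If the projection has rank one, then $U$ has $6$ parameters. The condition $X_F=0$ leaves $2$ parameters for $X_S$ up to scaling.
\item If $U=E$, there are $3$ parameters.
\end{itemize}
Including $L$, there are at most $12$ parameters. This is family (4).

\smallskip
\emph{The case $A_L\neq0$.} Since $\cP$ is not split, $A_S\neq0$. So the image of $A_S$ is a quaternionic line $L_2$. It is the projection of $E$ to $S$, and hence is determined by $L$. By (\ref{determined}), the choices of $L$, $A$ and the traceless part of $(X^+)_S$ give $8+3+5$ parameters. Scaling reduces this to $15$.

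The two weights of $L$ are distinct. Let $\xi\in L_2$ be a unit vector with $A\xi=a\xi$, where $a\neq0$. Write $X^+\xi=\alpha\xi+b\eta$ with $b\geq 0$ and a unit vector $\eta\in S\cap L_2^\perp$. Since $\cP$ is not split, $b\neq0$. On $\langle\xi,\eta\rangle$ and $\langle J\xi,J\eta\rangle$ the operator $X$ has the matrices
$$\begin{pmatrix}\alpha+a&b\\b&\beta\end{pmatrix},\qquad\begin{pmatrix}\alpha-a&b\\b&\beta\end{pmatrix}.$$
Each has two distinct eigenvalues. Their characteristic polynomials differ by $2a(t-\beta)$, and $\beta$ is a root of neither. So $X_S$ has four distinct eigenvalues. This is family (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
We divide the set of triples $(\cP,u,\tau)$ satisfying (L) and (H) into finitely many parts, and show that each part projects to a set of positive codimension in $\cF\times\cT$. After discarding a set of flags of positive codimension we may assume
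$$u_1\notin E,\qquad u_1\notin E^\perp,\qquad u_2\notin\H u_1 .$$

\smallskip
\emph{Step 1: $\cP$ contains $P_L$, where $L=(E+\H u_1)^\perp$ or $L=(\H u_1+\H u_2)^\perp$.}
Here $L$ is determined by the flag. The diagonal of $P_L$ begins with $0$ and has sum $2$, so it is not constant. Hence for each flag, $\tau$ lies in a set of codimension $2$. From now on we exclude these triples.

\smallskip
\emph{Step 2: the weights of $W_1$ are collinear.}
Then $\cP$ contains a non-zero element $X=u_1w^*+wu_1^*$. The compression $X_{E^\perp}$ commutes with $J$, so its eigenvalues have even multiplicity. It also has at most one positive and at most one negative eigenvalue. Hence it vanishes.

It follows that the component of $w$ in $E^\perp$ is an imaginary multiple of that of $u_1$. Adding an imaginary multiple of $u_1$ to $w$ does not change $X$, so we may assume $0\neq w\in E$. Then $X$ has a simple positive and a simple negative eigenvalue, with eigenvectors $\xi_+$ and $\xi_-$ spanning $\langle u_1,w\rangle$.

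Let $0\neq Y=Y^+\in\cP$. Since $Y$ commutes with $X$, both $\xi_\pm$ are eigenvectors of $Y$. If their eigenvalues agreed, $Y$ would be scalar on $E+\H u_1$, and we would be in Step 1. So they differ, and $\H\xi_+\perp\H\xi_-$. This gives $w\perp Ju_1$. Equivalently, $w\in\C w_0$, where $w_0\neq0$ is the projection of $u_1$ to $E$. Thus $\R X$ lies in a one-parameter family determined by $u_1$.

If $\mathrm{Re}\langle u_1,w\rangle\neq0$, the diagonal of $X$ is not constant. So (H) has codimension $2$ for each member of this one-parameter family.

If $\mathrm{Re}\langle u_1,w\rangle=0$, then $w\in i\R w_0$, so $\R X$ and $\H\xi_\pm$ are determined by $u_1$. Now $Y$ is a combination of the projections onto $\H\xi_\pm$. So $\R Y$ lies in a one-parameter family determined by $u_1$. The compression $Y_{W_1}$ is not scalar, by the multiplicity argument used above. Lemma \ref{horizontal} again gives codimension $2$ for each member.

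In both cases the projection has positive codimension.

\smallskip
\emph{Step 3: the weights of $W_1$ are not collinear.}
We show that for fixed $\cP$ the codimension of the set of $(u,\tau)$ exceeds the dimension of the relevant family in Lemma \ref{families}. By Lemma \ref{step}, $u_1\in V(\ell)$ for some line $\ell$. Once $u_1$ is chosen, Lemma \ref{codim}(a) contributes at least $8$.

\emph{Family} (1). If $u_1$ lies in one weight space, we get $8+8>12$. Otherwise it has non-zero components in exactly two. The weights of $W_1$ are then the vertices of a triangle, one of them double, and an interior point of the side opposite the double vertex. No four are collinear, so we get $4+9>12$.

\emph{Family} (2). We get $2+8>8$.

\emph{Family} (3). If $\ell$ contains at most three weights, we get $6+8>12$. If it contains four, we get $4+8>11$.

\emph{Family} (4). We have $u_1\notin L$ because $u_1\notin E^\perp$, and $u_1\notin S$ by Step 1. So $u_1$ has non-zero components in $L$ and in exactly one weight space of $S$. The weights of $W_1$ are the weight of $L$, a point strictly between it and the chosen weight of $S$, and the three remaining weights of $S$. No four of them are collinear.

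If $S$ has a double weight, we get at least $4+9>12$. If the weights of $S$ are distinct, the only line through three weights of $W_1$ is the line containing the weights of $S$. The other two weights lie on the same side of it. Lemma \ref{codim}(c) gives $6+10>15$.

\emph{Family} (5). Let $\ell_S$ be the line containing the weights of $S$. Every other line contains at most two weights. So if $u_1\notin S$ we get $8+8>15$.

Let $u_1\in S$, which has codimension $4$. Then $W_1$ has the two weights of $L$ and three weights on $\ell_S$.

Suppose first that these three are distinct. By Step 1 we have $u_2\notin S$. So $u_2$ lies in a sum of at most two of the five weight spaces of $W_1$, which has codimension $6$. The space $W_2$ retains two distinct weights on $\ell_S$ and a weight off $\ell_S$. By Lemma \ref{codim}(a) we get $4+6+6>15$.

Suppose finally that they are not distinct. Let $X,P_L$ be a basis of $\cP$. The compression of $X$ to $S\cap u_1^\perp$ has a multiple eigenvalue $t$, and $X-t$ maps the corresponding eigenspace into $\C u_1$. As $X_S$ has simple eigenvalues, this eigenspace has dimension exactly two. It is spanned by an eigenvector $\xi$ of $X_S$ with eigenvalue $t$ and a vector $z\perp\xi$ with $(X-t)z=u_1$. Hence
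$$u_1\perp\xi,\qquad\langle(X_S-t)^{-1}u_1,u_1\rangle=0,$$
where the inverse is taken on $S\cap\xi^\perp$. There are four choices of $t$, and for each of them these conditions have codimension at least $3$ in the projective space of $S$. No weight of $W_1$ is triple, so no four are collinear. By Lemma \ref{codim}(b) we get $4+3+9>15$.

This covers all cases.
\end{proof}

\end{document}
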